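\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage{slashed}
\usepackage[letterpaper, margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
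\newcommand{\bW}{\mathbf{W}}
\newcommand{\dd}{\slashed{d}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{Res}

\title[A short construction of MOSVAs from Courant algebroids]{A short construction of meromorphic open-string vertex algebras and twisted modules from Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang and Qi associate to a transitive Courant algebroid with a generalized Levi--Civita connection a sheaf of meromorphic open-string vertex algebras and, given spinor data, a sheaf of canonically twisted modules. They realize the Dirac generating operator, its adjoint and the generalized Hodge Laplacian as components of vertex operators. We give a short proof of these results, including the boson-fermion construction on which they rest. One product formula in nilpotent parameters defines both the untwisted and the twisted vertex operators, and reduces associativity to a single commutation relation. The modules come from a tensor product of spaces of sections whose weight-zero part is the space of spinors. The proof needs no holonomy group, parallel transport or combinatorial Wick theorem.
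\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Huang's meromorphic open-string vertex algebras (MOSVAs) \cite{H1} have associative vertex operators which need not commute. In \cite{H2} he built such algebras from the parallel tensors of a Riemannian manifold, built modules from its smooth functions, and found the Laplacian among the components of the vertex operators. The use of parallel sections in vertex algebra theory goes back to Tamanoi \cite{Ta}. Fermionic MOSVAs and their twisted modules were constructed in \cite{FiQ,Q2}, and Fang, Huang and Qi combined bosons and fermions in \cite{FHQ}.

Fang and Qi \cite{FQ} applied the last construction to a transitive Courant algebroid $E$ with a generalized metric and a generalized Levi--Civita connection. Their main result has four parts.
\begin{enumerate}
\item The parallel sections of a tensor algebra bundle built from $E$ form a sheaf $\V$ of $\frac{\Z}{2}$-graded MOSVAs \cite[Theorem 3.2]{FQ}.
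\item The algebra of parallel tensors acts on the sections of the canonical weighted spinor bundle $\Sp$ \cite[Theorem 3.3]{FQ}.
\item These sections generate a sheaf $\W$ of canonically twisted $\V$-modules, and embed in its weight-zero part \cite[Proposition 3.4 and Theorem 3.4]{FQ}.
\item Components of three explicit vertex operators act on spinors as the canonical Dirac generating operator $\dd_\Sp$, its formal adjoint $\dd_\Sp^*$, and $\mathcal H_\Sp=\dd_\Sp\dd_\Sp^*+\dd_\Sp^*\dd_\Sp$ \cite[Theorem 4.4]{FQ}.
\end{enumerate}
Their proof quotes the two main theorems of \cite{FHQ}, which rest on generalized Wick theorems, a recursive normal ordering of zero modes and a correction $\exp\Delta(x)$. It then develops a holonomy principle for anchored bundles and a commutator identity for iterated connections. The module is built at a base point. Spinors are shown to embed in it by averaging over the closure of the holonomy group, and the base point is removed by parallel transport.

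Here we prove (1)--(4) under the same hypotheses and for the same objects, as Theorems \ref{thm-algebra}, \ref{thm-phi}, \ref{thm-module} and \ref{thm-dirac}. There are three simplifications. First, we define vertex operators on products $\prod_i(1+\alpha_i)$ with $\alpha_i$ even and of square zero. These behave like exponentials, and the theorems of \cite{FHQ} follow from the one relation \eqref{eq-swap}. Second, we obtain the axioms as finite linear identities that depend only on weights. Such identities can be checked pointwise or locally, so they pass directly to parallel sections and to sheaves. Third, we take parallel sections \emph{before} inducing from the spinors. No base point then enters the module, and its weight-zero part is the space of spinors by definition. The results of \cite{FHQ} and \cite{FQ} are used only to recognize our objects as theirs, in Remarks \ref{rmk-FHQ} and \ref{rmk-FQ}.

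Several of the tools are borrowed. Commuting exponentials of creation and annihilation operators is the classical method for lattice vertex operators \cite{FLM}. It underlies Borcherds' bicharacter construction \cite{Bo}, which Anguelova extended to superalgebras \cite{An} and which Anguelova and Bergvelt related to $\exp\Delta$ \cite{AB}. Removing signs by odd parameters is the ``even rules'' principle \cite{DM}. Formal versions of the MOSVA axioms with bounds on pole orders are due to Qi \cite{Q1}. Part (2) extends a result of \cite{H2} on functions; we take as a definition the standard recursion for higher covariant derivatives, which appears in \cite[Proposition 3.3]{FQ} as a second description. The spinor normalization follows \cite{CD,FQ}.

Section \ref{sec-algebra} treats the algebra, Section \ref{sec-geometry} constructs the two sheaves, and Section \ref{sec-dirac} identifies the three operators. The paper \cite{FQ} also computes $\dd_\Sp$ in a dissection and studies the symbol of $\mathcal H_\Sp$. Those results are separate from (1)--(4), and we neither use nor reprove them.

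\medskip
\noindent\textbf{Notations and Conventions.} We put $\N=\Z_{\geq0}$. Weight is denoted by $\wt$ and parity by $|\cdot|\in\{0,1\}$. Brackets of operators are supercommutators. Powers of $x+y$ are expanded in nonnegative powers of $y$. The smooth and the parallel sections of a bundle over $U$ are denoted by $\Gamma_U$ and $\Pi_U$.

\section{\texorpdfstring{$\frac{\Z}{2}$-graded}{Half-integer-graded} MOSVAs and their twisted modules}\label{sec-algebra}

\subsection{Analytic and formal axioms}

We use the definitions of \cite[Section 2]{FHQ}. A \emph{$\frac{\Z}{2}$-graded MOSVA} is a lower-bounded $\frac{\Z}{2}$-graded space $V$ with a vacuum $\1$ and a map $Y_V:V\otimes V\to V((x))$ satisfying the following for homogeneous vectors.
\begin{enumerate}[label=(M\arabic*)]
\item $Y_V(\1,x)$ is the identity, and the coefficient of $x^k$ in $Y_V(v,x)w$ has weight $\wt v+\wt w+k$.
\item $Y_V(v,x)\1\in v+xV[[x]]$. If $Dv$ is the coefficient of $x$ in this series, then $\frac{d}{dx}Y_V(v,x)=Y_V(Dv,x)=[D,Y_V(v,x)]$.
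\item For $w'$ in the restricted dual, $\langle w',Y_V(v_1,z_1)\cdots Y_V(v_n,z_n)w\rangle$ converges absolutely on $|z_1|>\dots>|z_n|>0$ to a rational function with poles only at $z_i=0$ and $z_i=z_j$.
\item For $n=2$, the series $\langle w',Y_V(Y_V(v_1,z_1-z_2)v_2,z_2)w\rangle$ converges absolutely on $|z_2|>|z_1-z_2|>0$ to the same function.
\end{enumerate}
It is \emph{grading-restricted} if its weight spaces are finite-dimensional. The parity of $v$ is $2\wt v$ modulo $2$.

A lower-bounded \emph{canonically twisted module} is a lower-bounded graded superspace $W$ with an even map $Y_W:V\otimes W\to W((x^{1/2}))$ satisfying (M1), (M3) and (M4), with two changes. The rational function is multiplied by $\prod_iz_i^{|v_i|/2}$, and the sum in (M4) is prescribed only where $|\arg z_1-\arg z_2|<\pi/2$. Here $0\leq\arg z<2\pi$, and all square roots use the same branch $\log|z|+i(\arg z+2\pi p)$, for any $p\in\Z$.

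From now on all weights are nonnegative. Let $B$ be either $V$ itself or an $\N$-graded superspace with an even map $Y_B:V\otimes B\to B((x^{1/2}))$. For homogeneous $v_1,\dots,v_n\in V$, $w\in B$ and any integer $N\geq\wt w+\sum_i\wt v_i$, put
\[
F(x_1,\dots,x_n)=\prod_{i<j}(x_i-x_j)^N\;Y_B(v_1,x_1)\cdots Y_B(v_n,x_n)w,
\]
and consider two conditions.
\begin{enumerate}[label=(F\arabic*)]
\item No variable occurs in $F$ with exponent less than $-N$.
\item For $n=2$, we have $F(x_2+x_0,x_2)=x_0^N\,Y_B(Y_V(v_1,x_0)v_2,x_2)w$.
\end{enumerate}
By the \emph{formal axioms} we mean (M1), (F1) and (F2), together with (M2) when $B=V$.

\begin{remark}\label{rmk-finite}
By (F1), $F$ has finitely many monomials of each total degree. Hence each coefficient of a formal axiom is a \emph{finite} linear relation among composites of vertex coefficients, and its scalars depend only on $N$ and the weights of the inputs. In particular, for sections of a bundle or a sheaf the formal axioms can be checked pointwise or locally.
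\end{remark}

\begin{lem}\label{lem-analytic}
The formal axioms imply \textup{(M3)} and \textup{(M4)}.
\end{lem}

\begin{proof}
Let $w'$ be homogeneous. By (M1) and (F1), $f=\langle w',F\rangle$ is a finite sum of monomials. The exponents of $x_i$ lie in $\Z$ if $B=V$, and otherwise in $\Z+|v_i|/2$ by (M1). The series in (M3) belongs to the field $\C((x_1^{1/2}))\cdots((x_n^{1/2}))$. It is therefore the expansion of $f/\prod_{i<j}(x_i-x_j)^N$ by geometric series, and converges as required.

By (F2), the series in (M4) is $x_0^{-N}f(x_2+x_0,x_2)$, a finite sum of binomial series. It converges absolutely for $|z_2|>|z_1-z_2|>0$. The binomial series for $(z_2+(z_1-z_2))^{1/2}$ gives the prescribed branch of $z_1^{1/2}$ when $|\arg z_1-\arg z_2|<\pi/2$.
\end{proof}

\subsection{The construction theorem}\label{subsec-construction}

Let $\h=\h^\B\oplus\h^\F$ be a finite-dimensional complex superspace with even part $\h^\B$ and odd part $\h^\F$. The two parts are orthogonal, and each has a nondegenerate symmetric form $(\cdot,\cdot)$. For homogeneous $a\in\h$ put $\wt a=1-|a|/2$. The symbol $a(r)$ is linear in $a$, and has weight $-r$ and parity $|a|$.

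Let $V$ be the tensor algebra on the \emph{letters} $a(-\wt a-m)$, $m\in\N$, with unit $\1$. Let $D$ be the derivation of $V$ given by $Da(-\wt a-m)=(m+1)a(-\wt a-m-1)$. Let
\[
W=T\bigl(\h\otimes t^{-1}\C[t^{-1}]\bigr)\otimes T,\qquad T=T(\h),
\]
a tensor product of superalgebras. The first factor is generated by the $a(-m)$ with $m\geq1$, and the second by the \emph{zero modes} $a(0)$. Thus $T$ is the weight-zero part of $W$.

We treat $B=V$ and $B=W$ together, with $r\in\Z+|a|/2$ in the first case and $r\in\Z$ in the second. For $r\leq0$, let $a(r)$ act on $B$ by left multiplication, where $a(0)=0$ on $V$. For $r>0$, let it act as the superderivation sending each generator $b(s)$ to $r^{1-|a|}(a,b)\delta_{r+s,0}$. Put
\[
a^-(x)=\sum_{r\leq0}a(r)x^{-r-\wt a},\qquad a^+(x)=\sum_{r>0}a(r)x^{-r-\wt a}.
\]
Summing a geometric series, we find that $[a^+(x),b^-(y)]$ is the expansion in $|x|>|y|$ of $K_{ab}(x-y)+R_{ab}(x,y)$. Here $K_{ab}(x)=(a,b)x^{-2\wt a}$. The term $R_{ab}$ is zero unless $B=W$ and $a,b$ are odd, in which case
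\begin{equation}\label{eq-R}
R_{ab}(x,y)=(a,b)\frac{(y/x)^{1/2}-1}{x-y}=-\frac{(a,b)}{x+x^{1/2}y^{1/2}}.
\end{equation}
Note that $R_{ab}$ is regular at $x=y$.

For letters $\ell=a(-\wt a-m)$ and $\ell'=b(-\wt b-m')$, set $\ell^\pm(x)=\frac1{m!}\partial_x^ma^\pm(x)$. Define $K_{\ell\ell'}(x-y)$ and $R_{\ell\ell'}(x,y)$ by applying $\frac1{m!\,m'!}\partial_x^m\partial_y^{m'}$ to $K_{ab}(x-y)$ and $R_{ab}(x,y)$. Taylor's formula gives the following \emph{shift rule}: replacing a letter $\ell$ by $e^{x_0D}\ell$ adds $x_0$ to its variable in $\ell^\pm$, in $K$ and in $R$. On $V$ we also have $\ell^-(x)=e^{xD}\ell$.

Given letters $\ell_i$ indexed by a finite ordered set $I$, adjoin supercommuting parameters $\xi_i$ with $|\xi_i|=|\ell_i|$ and $\xi_i^2=0$, and extend scalars by the usual sign rule. Put
\[
\alpha_i=\xi_i\ell_i,\qquad \alpha_i^\pm=\xi_i\ell_i^\pm,\qquad K_{ij}=\xi_j\xi_iK_{\ell_i\ell_j},\qquad R_{ij}=\xi_j\xi_iR_{\ell_i\ell_j}.
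\]
All of these are even, $K_{ij}$ and $R_{ij}$ are central, and a product in which an index is repeated vanishes. Since $[\alpha_i^+(x),\alpha_j^-(y)]=K_{ij}(x-y)+R_{ij}(x,y)$, we get
\begin{equation}\label{eq-swap}
\bigl(1+\alpha_i^+(x)\bigr)\bigl(1+\alpha_j^-(y)\bigr)
=\bigl(1+K_{ij}(x-y)\bigr)\bigl(1+R_{ij}(x,y)\bigr)\bigl(1+\alpha_j^-(y)\bigr)\bigl(1+\alpha_i^+(x)\bigr).
\end{equation}
Let $u_I=\prod_{i\in I}(1+\alpha_i)$, where products are taken in increasing order. We define $Y_B$ by
\begin{equation}\label{eq-Y}
Y_B(u_I,x)=\prod_{i<j}\bigl(1+R_{ij}(x,x)\bigr)\prod_i\bigl(1+\alpha_i^-(x)\bigr)\prod_i\bigl(1+\alpha_i^+(x)\bigr).
\end{equation}
More precisely, the coefficient of $\prod_i\xi_i$ defines $Y_B$ on the word $\prod_i\ell_i$, multilinearly in the letters. The other coefficients repeat this definition for subwords. So $Y_B$ is well defined on $V$. By linearity, \eqref{eq-Y} still holds when a letter is replaced by a power series of letters of the same parity.

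\begin{thm}\label{thm-fiber}
The maps $Y_V$ and $Y_W$ satisfy the formal axioms. They are equivariant under the isometries of $\h^\B$ and $\h^\F$, and $Y_W(v,x)$ commutes with right multiplication by $T$.
\end{thm}

\begin{proof}
The second sentence is clear from \eqref{eq-Y}. So is (M1), because $R_{\ell\ell'}$ is homogeneous of degree $-\wt\ell-\wt\ell'$.

\emph{Products.} Divide $I$ into consecutive blocks $I_1,\dots,I_n$, and put $y_i=x_k$ for $i\in I_k$. Moving every $\alpha^+$ to the right by \eqref{eq-swap} gives
\begin{multline}\label{eq-product}
Y_B(u_{I_1},x_1)\cdots Y_B(u_{I_n},x_n)w\\
=\sideset{}{'}\prod_{i<j}\bigl(1+K_{ij}(y_i-y_j)\bigr)\prod_{i<j}\bigl(1+R_{ij}(y_i,y_j)\bigr)\prod_i\bigl(1+\alpha_i^-(y_i)\bigr)\prod_i\bigl(1+\alpha_i^+(y_i)\bigr)w.
\end{multline}
The prime restricts the product to pairs in different blocks, and the scalars are expanded in $|x_1|>\dots>|x_n|$.

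Let $v_k$ be the word of the block $I_k$. In each term of the coefficient of $\prod_i\xi_i$, every letter is used exactly once. A pair $\ell,\ell'$ from blocks $k\neq l$ contributes at worst the denominator $(x_k-x_l)^{\wt\ell+\wt\ell'}$, by the first expression in \eqref{eq-R}. Apart from these denominators, a letter $\ell$ of $v_k$ contributes powers of $x_k$ with exponent at least $-\wt\ell$, except that a positive mode $a(r)$ lowers this bound by $r$. These $r$ add up to at most $\wt w$. Thus the pole at $x_k=x_l$ has order at most $\wt v_k+\wt v_l\leq N$, and once it is cleared the exponents of $x_k$ are at least $-\wt v_k-\wt w\geq-N$. This proves (F1).

\emph{Iterates.} By \eqref{eq-Y}, $Y_V(v,x)\1=e^{xD}v$. Taking $B=V$, $n=2$, $w=\1$ and $x_2=0$ in \eqref{eq-product}, we obtain
\begin{equation}\label{eq-iterate}
Y_V(u_{I_1},x_0)u_{I_2}=\prod_{i\in I_1,\,j\in I_2}\bigl(1+K_{ij}(x_0)\bigr)\prod_{i\in I_1}\bigl(1+e^{x_0D}\alpha_i\bigr)\prod_{j\in I_2}(1+\alpha_j).
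\end{equation}
Up to the scalar factor, this is $u_I$ with $e^{x_0D}$ applied to the letters of the first block. Apply $Y_B(\,\cdot\,,x_2)w$ to it, using \eqref{eq-Y} and the shift rule. The result is the right side of \eqref{eq-product} for $n=2$, with $x_1=x_2+x_0$ and expanded in powers of $x_0$. The factor $(x_1-x_2)^N=x_0^N$ removes the pole at $x_1=x_2$ from the coefficient of $\prod_i\xi_i$, and (F2) follows.

Finally, the shift rule gives $Y_B(e^{yD}v,x)=Y_B(v,x+y)$. Since $K$ depends only on the difference of its variables, \eqref{eq-iterate} gives $e^{yD}Y_V(v,x)=Y_V(e^{yD}v,x)e^{yD}$. Differentiating both identities at $y=0$ proves (M2).
\end{proof}

\begin{remark}\label{rmk-FHQ}
These are the structures of \cite[Theorems 3.5 and 4.3]{FHQ} at level one, as used in \cite{FQ}. On $V$ we have $R=0$, and \eqref{eq-Y} is the normally ordered product. For a left $T$-module $H$, the space $W\otimes_TH$ is the one induced from $H$ in \cite{FHQ}, with the same fields $a^-(x)+a^+(x)$ for the letters $a(-\wt a)$. These letters generate $V$, so by (M3) and (M4) their fields determine a twisted module structure. Hence \eqref{eq-Y} agrees with the operator corrected by $\exp\Delta(x)$ in \cite{FHQ}.
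\end{remark}

\section{The geometric construction}\label{sec-geometry}

\subsection{Parallel sections and the sheaf of MOSVAs}

Let $E\to M$ be a real Courant algebroid with pairing $h$ and surjective anchor $\rho$. Let $\G$ be a generalized metric, that is, an $h$-self-adjoint involution for which $G=h(\G\cdot,\cdot)$ is positive definite. An \emph{$E$-connection} is a family of operators $\nabla_X$, linear over functions in $X\in\Gamma(E)$, with $\nabla_X(fs)=(\rho(X)f)s+f\nabla_Xs$. Fix a generalized Levi--Civita connection, that is, a torsion-free $E$-connection $\nabla$ on $E$ preserving $h$ and $\G$.

A local frame $\{e_a\}$ is \emph{adapted} if $h(e_a,e_b)=\epsilon_a\delta_{ab}$ and $\G e_a=\epsilon_ae_a$, with $\epsilon_a=\pm1$. In such a frame
\[
\nabla_X=\rho(X)+\omega(X),
\]
where $\omega(X)$ is a skew matrix preserving the eigenspaces of $\G$.

Let $E^\B$ and $E^\F$ be an even and an odd copy of $E\otimes\C$, both with the form $h$ and the connection $\nabla$. Applying Section \ref{subsec-construction} to the fibers of $E^\B\oplus E^\F$ gives bundles $\bV$ and $\bT\subset\bW$ with induced $E$-connections. The bundle $\bV=\bigoplus_k\bV_k$ splits into finite-rank summands by weight, and $\bW$ does so by weight and number of zero modes. Sections are understood to be locally finite sums. The form $G$ induces a parallel Hermitian metric on each summand.

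\begin{lem}\label{lem-parallel}
Vertex coefficients and the products of $\bV$ and $\bW$ take parallel sections to parallel sections. If $U$ is connected and $p\in U$, then evaluation $\ev_p$ is injective on $\Pi_U(\bV)$ and on $\Pi_U(\bW)$.
\end{lem}

\begin{proof}
In an adapted frame these bilinear maps have constant coefficients, so $\rho(X)$ satisfies the Leibniz rule for them. So does $\omega(X)$, by equivariance, and therefore so does $\nabla_X$. If $w$ is a parallel section of one summand, then $\rho(X)|w|^2=0$ for all $X$. As $\rho$ is onto, $|w|$ is constant on $U$.
\end{proof}

Let $\V$ be the sheaf $U\mapsto V_U=\Pi_U(\bV)$, and put $V_U^\fin=\bigoplus_k\Pi_U(\bV_k)$.

\begin{thm}\label{thm-algebra}
For every open set $U$, the pointwise operations make $V_U^\fin$ a $\frac{\Z}{2}$-graded MOSVA, and the restriction maps of $\V$ preserve vertex coefficients. If the $U_j$ are the components of $U$, then
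\[
V_U=\prod_jV_{U_j},\qquad V_U^\fin=\bigoplus_k\prod_j(V_{U_j})_{(k)}.
\]
If there are finitely many components, $V_U=V_U^\fin$ is grading-restricted. If $U$ is connected, $\ev_p$ is an injective homomorphism of MOSVAs for every $p\in U$.
\end{thm}

\begin{proof}
The operations preserve $V_U^\fin$ by Lemma \ref{lem-parallel}. The formal axioms hold at each point by Theorem \ref{thm-fiber}, so Lemma \ref{lem-analytic} applies. The assertions on restrictions and components hold because the operations are pointwise and being parallel is a local condition. The rest follows from the injectivity of $\ev_p$.
\end{proof}

\subsection{Spinors and the action of the zero modes}

From here on we make the spinorial assumptions of \cite{FQ}. The rank of $E$ is even, and $S_0$ is a real Clifford module bundle, with $c(e)^2=h(e,e)$, such that $\mathcal C\ell(E,h)\cong\operatorname{End}_\R(S_0)$. The bundle
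\[
S=S_0\otimes|\det S_0^*|^{1/\rk S_0}\otimes\C
\]
is given a grading involution $J$ which anticommutes with each $c(e)$. An $E$-connection on $S_0$ for which $c$ is parallel induces an $E$-connection $\nabla^S$ on $S$.

\begin{lem}\label{lem-spinor}
Such connections on $S_0$ exist, and $\nabla^S$ is independent of the choice and commutes with $J$. The bundle $S$ has a canonical parallel Hermitian metric with $c(e)^*=c(\G e)$ for real $e$.
\end{lem}

\begin{proof}
Fix an adapted frame. A real matrix algebra has only one irreducible module, so $S_0$ has a local frame in which the $c(e_a)$ are constant matrices $\gamma_a$. They generate a finite group, so we may take them orthogonal. Then $\gamma_a^t=\epsilon_a\gamma_a$.

There is a real combination $\sigma(X)$ of the $\gamma_a\gamma_b$, with $a\neq b$ and $\epsilon_a=\epsilon_b$, such that $[\sigma(X),c(e)]=c(\omega(X)e)$. It is skew-symmetric. Only scalars commute with all the $\gamma_a$, so the local connections for which $c$ is parallel are $\rho(X)+\sigma(X)$ plus a scalar. A partition of unity gives a global one. The scalar cancels against the determinant factor, leaving $\nabla^S_X=\rho(X)+\sigma(X)$. This commutes with $J$, which is locally a constant multiple of $\prod_a\gamma_a$.

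Likewise, an inner product on $S_0$ with $c(e)^t=c(\G e)$ is unique up to a positive function, and this function cancels in $S$. So the standard Hermitian products of our local frames glue. The resulting metric is parallel because $\sigma(X)$ is skew.
\end{proof}

The \emph{canonical weighted spinor bundle} is $\Sp=S\otimes L$, where $L=|\det T^*M|^{1/2}$. Its connection $\nabla^\Sp$ is the product of $\nabla^S$ and
\begin{equation}\label{eq-density}
\nabla^L_X\mu=\mathcal L_{\rho(X)}\mu-\tfrac12\tr(\nabla X)\mu.
\end{equation}

For a section $Z=(X,\psi)$ of $E^\B\oplus E^\F$, put $\A_Z=\nabla^\Sp_X+c(\psi)$ and $\nabla_Z=\nabla_X$. For $\tau\in\Gamma_U(\bT)$, define a differential operator $\Phi(\tau)$ on $\Gamma_U(\Sp)$ by induction on the degree:
\begin{equation}\label{eq-phi}
\Phi(f)=f\quad(f\in C^\infty(U)),\qquad \Phi(Z\otimes\tau)=\A_Z\Phi(\tau)-\Phi(\nabla_Z\tau).
\end{equation}
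The last expression is linear over functions in $Z$. It is also linear over functions in $\tau$, since the two Leibniz terms cancel. So $\Phi$ is well defined. This is the usual recursion for higher covariant derivatives: in degree $k$, $\Phi(\tau)s$ is the contraction of $\tau$ with $\A^ks$, as in \cite{FQ}. The map $\Phi$ preserves parity and commutes with restriction.

\begin{thm}\label{thm-phi}
For $\tau\in\Gamma_U(\bT)$ and $\eta\in\Pi_U(\bT)$, we have $\Phi(\tau\otimes\eta)=\Phi(\tau)\Phi(\eta)$. In particular, $\Gamma_U(\Sp)$ is a left module for the algebra $P_U=\Pi_U(\bT)$.
\end{thm}

\begin{proof}
This is clear if $\tau$ is a function. Since $\nabla_Z\eta=0$, induction on the degree gives
\[
\Phi(Z\otimes\tau\otimes\eta)=\A_Z\Phi(\tau\otimes\eta)-\Phi\bigl((\nabla_Z\tau)\otimes\eta\bigr)=\bigl(\A_Z\Phi(\tau)-\Phi(\nabla_Z\tau)\bigr)\Phi(\eta).\qedhere
\]
\end{proof}

\subsection{The sheaf of twisted modules}

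Let $U$ be connected. By Lemma \ref{lem-parallel} and Theorem \ref{thm-fiber}, the vertex coefficients of $V_U$ act on $\Pi_U(\bW)$ and commute with right multiplication by $P_U$. They therefore act on
\begin{equation}\label{eq-module}
\widetilde W_U=\Pi_U(\bW)\otimes_{P_U}\Gamma_U(\Sp).
\end{equation}
We grade this space by the weight of the first factor and by total parity. Its weight-zero part is
\[
P_U\otimes_{P_U}\Gamma_U(\Sp)=\Gamma_U(\Sp).
\]
Let $W_U^0$ be the submodule generated by this part. For an open set $U$ with components $U_j$, put $W^0_U=\bigoplus_k\prod_j(W^0_{U_j})_{(k)}$. Since $\Phi$ commutes with restriction, restricting both factors of \eqref{eq-module} makes $U\mapsto W_U^0$ a presheaf. Let $\W$ be its sheafification, let $\W_k$ be the subsheaf of weight $k$, and put $W_U^\fin=\bigoplus_k\Gamma(U,\W_k)$.

\begin{thm}\label{thm-module}
For every open set $U$, both $W_U^0$ and $W_U^\fin$ are lower-bounded canonically twisted $V_U^\fin$-modules. The vertex coefficients commute with restriction and extend to the sheaves $\V$ and $\W$. The sheaf $\W_0$ is the sheaf of sections of $\Sp$.
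\end{thm}

\begin{proof}
For connected $U$, the formal axioms hold in $\Pi_U(\bW)$ because they hold at each point. They then hold on the vectors $w\otimes s$, which span $\widetilde W_U$. So they hold in $W_U^0$, and componentwise for every $U$. The vertex coefficients commute with restriction by construction, and hence pass to the sheafification. The formal axioms hold locally for sections of the $\W_k$, so they hold in $W_U^\fin$ by Remark \ref{rmk-finite}. Now apply Lemma \ref{lem-analytic}. In weight zero the presheaf is $U\mapsto\Gamma_U(\Sp)$, which is already a sheaf.
\end{proof}

It remains to compare this module with the one built at a base point. For connected $U$ and $p\in U$, let $P_U$ act on the fiber $\bW_p$ through $\ev_p$, and put $W_{p,U}=\bW_p\otimes_{P_U}\Gamma_U(\Sp)$.

\begin{prop}\label{prop-point}
The $V_U$-module map $\ev_p\otimes1:\widetilde W_U\to W_{p,U}$ is injective. Hence, for every $p\in U$, the submodule $W^0_{p,U}\subset W_{p,U}$ generated by the vectors $1\otimes s$ is canonically isomorphic to $W_U^0$.
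\end{prop}

\begin{proof}
For $\eta\in P_U$ of fixed degree, right multiplication by $\eta$ is a parallel bundle map between summands of $\bW$, and so is its Hermitian adjoint. Both preserve parallel sections. Thus right multiplication by $\eta(p)$ preserves both $\ev_p\Pi_U(\bW)$ and its orthogonal complement, taken summand by summand. So $\ev_p$ embeds $\Pi_U(\bW)$ in $\bW_p$ as a direct summand of right $P_U$-modules. Such an embedding stays injective after tensoring.
\end{proof}

\begin{remark}\label{rmk-FQ}
In \cite{FQ}, the operations on $V_U$ are defined by transport through $\ev_p$, so they are those of Theorem \ref{thm-algebra}. The algebra $\ev_p(P_U)$ is described there as the algebra of holonomy invariants, and the presheaf of modules is defined to be $W^0_{p,U}$. By Proposition \ref{prop-point}, our $\W$ is the sheaf of \cite{FQ}.
\end{remark}

\section{Dirac generating operators as components of vertex operators}\label{sec-dirac}

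\subsection{The operator \texorpdfstring{$\dd_\Sp$}{d} and its adjoint}

The canonical Dirac generating operator is defined as the Dirac operator of $\nabla^\Sp$ plus a torsion term; see \cite[Theorem 52 and Definition 54]{CD} and \cite{GMX}. Since $\nabla$ is torsion-free, it is
\[
\dd_\Sp=\frac12\sum_a\epsilon_ac(e_a)\nabla^\Sp_{e_a},
\]
and we use nothing about it beyond this formula. Lemma \ref{lem-spinor} gives a parallel Hermitian pairing $(\cdot,\cdot)$ on $\Sp$ with values in the complexified density bundle $L^2$. Formal adjoints are taken with respect to its integral.

\begin{lem}\label{lem-adjoint}
The formal adjoint of $\dd_\Sp$ is $\dd_\Sp^*=-\frac12\sum_ac(e_a)\nabla^\Sp_{e_a}$.
\end{lem}

\begin{proof}
For $X\in\Gamma(E)$ and a density $\mu$, equation \eqref{eq-density} gives
\[
\tr\nabla(X\otimes\mu)=\tr(\nabla X)\mu+\nabla_X\mu=\mathcal L_{\rho(X)}\mu.
\]
Hence $\int_M\tr\nabla\beta=0$ for every compactly supported section $\beta$ of $E\otimes L^2\otimes\C$. For compactly supported spinors $s,t$, take $\beta=\frac12\sum_ae_a\otimes(s,c(e_a)t)$. The tensor $\sum_ae_a\otimes e_a=G^{-1}$, the map $c$ and the pairing are parallel, and $c(e_a)^*=\epsilon_ac(e_a)$. Therefore
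\[
\tr\nabla\beta=(\dd_\Sp s,t)+\Bigl(s,\frac12\sum_ac(e_a)\nabla^\Sp_{e_a}t\Bigr),
\]
and integration proves the lemma.
\end{proof}

\subsection{The three vertex operators}

In an adapted frame, write $X_a=e_a^\B(-1)$ and $\psi_a=e_a^\F(-\frac12)$. Using the product of the tensor algebra $\bV$, put
\[
v=\frac12\sum_a\epsilon_a\psi_aX_a,\qquad v^*=-\frac12\sum_a\psi_aX_a,\qquad q=\sum_aX_aX_a,\qquad v_{\mathcal H}=vv^*+v^*v+\frac18Dq.
\]
The first three are multiples of copies of $h^{-1}$ and $G^{-1}$, so all four are globally defined and parallel. The states $v$, $v^*$ and $v_{\mathcal H}$ have weights $\frac32$, $\frac32$ and $3$. They are the states $v_{\dd_\Sp}$, $v_{\dd_\Sp^*}$ and $v_{\mathcal H}$ of \cite{FQ}.

\begin{thm}\label{thm-dirac}
For every open set $U$, the operators
\[
\res_xx^{1/2}Y_{W_U^\fin}(v,x),\qquad \res_xx^{1/2}Y_{W_U^\fin}(v^*,x),\qquad \res_xx^2Y_{W_U^\fin}(v_{\mathcal H},x)
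\]
preserve $\Gamma_U(\Sp)\subset W_U^\fin$. They act on it as $\dd_\Sp$, $\dd_\Sp^*$ and $\mathcal H_\Sp=\dd_\Sp\dd_\Sp^*+\dd_\Sp^*\dd_\Sp$, respectively.
\end{thm}

\begin{proof}
The assertion is local, so we may work in \eqref{eq-module}. For a homogeneous section $u$ of $\bV$, put $o(u)=\res_xx^{\wt u-1}Y_W(u,x)1$, which is a section of $\bT$. If $u$ is parallel, so is $o(u)$, and
\[
\res_xx^{\wt u-1}Y_W(u,x)(1\otimes s)=o(u)\otimes s=1\otimes\Phi(o(u))s.
\]
To compute $o(u)$ from \eqref{eq-Y}, we discard the $\alpha^+$ and keep only the zero modes in the $\alpha^-$. Thus $o(\psi_aX_a)=e_a^\F\otimes e_a^\B$, and \eqref{eq-phi} sends this tensor to $c(e_a)\nabla^\Sp_{e_a}$. Hence $\Phi(o(v))=\dd_\Sp$, and $\Phi(o(v^*))=\dd_\Sp^*$ by Lemma \ref{lem-adjoint}.

By \eqref{eq-R}, $R_{\psi_a\psi_b}(x,x)=-\epsilon_a\delta_{ab}/(2x)$, while $R$ vanishes on bosonic letters. So
\[
o(\psi_aX_a\psi_bX_b)=o(\psi_aX_a)\,o(\psi_bX_b)-\tfrac12\epsilon_a\delta_{ab}\,o(X_aX_b).
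\]
Summing over $a$ and $b$, we find
\[
o(vv^*+v^*v)=o(v)o(v^*)+o(v^*)o(v)+\tfrac14o(q).
\]
On the other hand, $Y_W(Dq,x)=\frac{d}{dx}Y_W(q,x)$ gives $o(Dq)=-2o(q)$. Therefore
\[
o(v_{\mathcal H})=o(v)o(v^*)+o(v^*)o(v),
\]
and Theorem \ref{thm-phi} yields $\Phi(o(v_{\mathcal H}))=\mathcal H_\Sp$.
\end{proof}

\begin{remark}
For an exact Courant algebroid with three-form $H$ and the exterior algebra as Clifford module, it is known that $\dd_\Sp=d-H\wedge$ \cite[Theorem 61]{CD}. In that case the three operators of Theorem \ref{thm-dirac} are the twisted de Rham differential, its adjoint and the twisted Hodge Laplacian.
\end{remark}

\begin{thebibliography}{GMX}

\bibitem[An]{An} I.~I. Anguelova, \emph{Super-bicharacter construction of quantum vertex algebras}, arXiv:0708.3708.

\bibitem[AB]{AB} I.~I. Anguelova and M.~J. Bergvelt, \emph{Quadratic differential operators, bicharacters and $\bullet$ products}, arXiv:1109.1894.

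\bibitem[Bo]{Bo} R.~E. Borcherds, \emph{Quantum vertex algebras}, Taniguchi Conference on Mathematics Nara '98, Adv. Stud. Pure Math. 31, 2001, 51--74.

\bibitem[CD]{CD} V. Cort\'es and L. David, \emph{Generalized connections, spinors, and integrability of generalized structures on Courant algebroids}, arXiv:1905.01977.

\bibitem[DM]{DM} P. Deligne and J.~W. Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}, Quantum Fields and Strings: A Course for Mathematicians, Vol.~1, Amer. Math. Soc., 1999.

\bibitem[FHQ]{FHQ} Q. Fang, Y.-Z. Huang and F. Qi, \emph{Boson-fermion meromorphic open-string vertex algebras and their canonically twisted modules}, arXiv:2607.05817.

\bibitem[FQ]{FQ} Q. Fang and F. Qi, \emph{Meromorphic open-string vertex algebras and twisted modules from Courant algebroids}, arXiv:2609.36370.

\bibitem[FiQ]{FiQ} F. Fiordalisi and F. Qi, \emph{Fermionic construction of the $\frac{\Z}{2}$-graded meromorphic open-string vertex algebra and its $\Z_2$-twisted module, I}, arXiv:2309.04620.

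\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[GMX]{GMX} M. Gr\"utzmann, J.-P. Michel and P. Xu, \emph{Weyl quantization of degree 2 symplectic graded manifolds}, J. Math. Pures Appl. 154 (2021).

\bibitem[H1]{H1} Y.-Z. Huang, \emph{Meromorphic open-string vertex algebras}, J. Math. Phys. 54 (2013), 051702.

\bibitem[H2]{H2} Y.-Z. Huang, \emph{Meromorphic open-string vertex algebras and Riemannian manifolds}, arXiv:1205.2977.

\bibitem[Q1]{Q1} F. Qi, \emph{On modules for meromorphic open-string vertex algebras}, arXiv:1801.08638.

\bibitem[Q2]{Q2} F. Qi, \emph{Fermionic construction of the $\frac{\Z}{2}$-graded meromorphic open-string vertex algebra and its $\Z_2$-twisted module, II}, arXiv:2309.05673.

\bibitem[Ta]{Ta} H. Tamanoi, \emph{Elliptic Genera and Vertex Operator Super-Algebras}, Lecture Notes in Math. 1704, Springer, 1999.

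\end{thebibliography}

\end{document}
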